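\documentclass[reprint,amsmath,amssymb,longbibliography]{revtex4-2}
\usepackage{booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\dc}{dc}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Limits and Near-Optimal Designs for Broadband Suppression of Purcell Decay by Intrinsic Multi-Mode Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The high-frequency modes of a superconducting circuit can interfere with its readout mode and protect a qubit from radiative decay. We determine how much protection they can give across a band of qubit frequencies. We allow any number of modes above a cutoff, with arbitrary mutual couplings, and make no rotating-wave approximation. The resource that limits the suppression is a capacitance ratio $B$. For every $B$ we give a lower bound on the band-averaged decay rate and an explicit circuit that nearly attains it; for typical frequencies the two differ by at most 7\%. The optimal mean and worst-case rates fall as a power of $B$ whose exponent is a ratio of elliptic integrals. We also derive a closed-form necessary and sufficient condition for placing any prescribed set of notches, and the power law by which coupling errors limit the protection. In an example with a 1~GHz band, one higher mode and one stray capacitance give a mean rate 500 times below that of any circuit with a single cancelling path.
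\end{abstract}

\maketitle

\section{Introduction}

Quantum error correction with superconducting circuits relies on qubits that live long and can be measured quickly. Dispersive readout~\cite{Blais} puts these requirements in conflict, because the resonator that carries the signal to the output line also carries away the energy of the qubit. This Purcell decay has to be suppressed over a band of frequencies, since qubits are tuned, scatter in fabrication, and are Stark shifted during measurement~\cite{Riva}.

The usual remedy is a separate filter~\cite{Reed,Jeffrey,Sete}, and recent filters cover wide bands~\cite{Smitham,Escribano,Zhao}. A more compact remedy is interference. Houck \emph{et al.}\ showed that emission through different resonator modes adds coherently~\cite{Houck}, and Bronn \emph{et al.}\ cancelled the emission with a bypass capacitor~\cite{Bronn}. Sunada \emph{et al.}\ used the harmonics of the readout resonator and measured a hundredfold suppression over 600~MHz~\cite{Sunada}. Related schemes appear in Refs.~\cite{Yen,Spring,Patel}.

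Bakr \emph{et al.}~\cite{Bakr} proposed recruiting the higher modes of the qubit and resonator themselves, by breaking a geometric symmetry. They derived a cancellation condition to first order in the inter-mode couplings and reported a doubling of $T_1$. Bakr and Wopalenski later recast the condition as a zero of the boundary conductance~\cite{BW}. These works show how to obtain a notch in a given circuit. To our knowledge, none determines the best protection that far-detuned modes can provide over a band, or which modes and couplings provide it.

In this article, we answer both questions for all lossless, capacitively coupled circuits whose only resonance below a cutoff is the readout mode. The number of higher modes is unrestricted. Our main result, Eq.~(\ref{eq:main}), fixes the optimal mean decay rate within an explicit factor that is close to one in practice. The derivation rests on one observation. In a suitable coordinate on the band, the $n$th harmonic of the amplitude emitted through the readout mode is proportional to $\cosh n\tau$, where $\tau$ depends only on frequencies. The higher modes together can subtract at most $B$ from each of these numbers, and a single circuit nearly achieves this for all $n$ at once.

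Several of our tools are classical. Elliptic coordinates on two intervals go back to Zolotarev~\cite{Akhiezer}; see Ref.~\cite{Moussa} for their use with the Cauchy kernel. Yang used such a substitution to turn an integral equation into a convolution~\cite{Yang}. The weights of our circuits are those of the extrapolation designs of Hoel and Levine~\cite{HL} and their extensions~\cite{KW,Imhof}. Power laws of the kind we find are familiar in numerical analytic continuation~\cite{GH,Trefethen}. Our contribution is the reduction of the Purcell problem to this setting and the two-sided bounds that follow.

Section~\ref{sec:model} sets up the network model. Section~\ref{sec:band} gives the optimal suppression and the exact notch condition. Section~\ref{sec:constraints} treats coupling errors and a fixed readout linewidth. Section~\ref{sec:example} evaluates the formulas for one set of parameters, and Section~\ref{sec:discussion} discusses their scope. Detailed derivations are in the appendices.

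\section{Multi-mode network model}
\label{sec:model}

\subsection{From coupled modes to a capacitance matrix}

We regard the linear circuit as a lossless reciprocal two-port with no dc path at either port. Port~1 is the junction, and port~2 is a line of impedance $Z_0$. The qubit band is $[\omega_a,\omega_b]$. With both ports shorted, the circuit has a readout resonance at $\omega_r>\omega_b$, and all its other resonances lie at or above $\Omega>\omega_r$. We work with squared frequencies,
\begin{equation}
x=\omega^2,\quad (a,b,r,c)=(\omega_a^2,\omega_b^2,\omega_r^2,\Omega^2).
\end{equation}

By Foster's theorem~\cite{Foster,Newcomb}, the admittance matrix is $-i\omega C(x)$, where $C=C^r+C^h$ and
\begin{align}
C^r(x)&=\frac{1}{r-x}\begin{pmatrix}u_r^2&u_rv_r\\u_rv_r&v_r^2\end{pmatrix},\nonumber\\
C^h(x)&=C^\infty+\sum_l\frac{1}{y_l-x}\begin{pmatrix}u_l^2&u_lv_l\\u_lv_l&v_l^2\end{pmatrix}.
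\label{eq:foster}
\end{align}
Here $y_l\ge c$, the couplings $u_l,v_l$ are real, $u_rv_r\neq0$, and $C^\infty$ is positive semidefinite. The sum may be infinite. Conversely, every finite expansion of this form can be built from capacitors, inductors and ideal transformers~\cite{Newcomb}. The terms are normal modes, so inter-mode couplings of any strength are already included.

Terminating port~2 gives the conductance seen by the junction,
\begin{equation}
G(\omega)=\frac{Z_0\omega^2C_{12}(x)^2}{1+Z_0^2\omega^2C_{22}(x)^2}.
\label{eq:G}
\end{equation}
The Purcell rate of a weakly damped transmon is $\Gamma=G/C_q$~\cite{Esteve,Houck}, and we take $C_q=C_{11}(a)$. All our bounds are exact statements about $G$. We normalize them by the single-mode value
\begin{equation}
G_0(\omega)=Z_0\omega^2C^r_{12}(x)^2=C_q\frac{4\kappa_0g^2\omega^2}{(\omega_r^2-\omega^2)^2},
\label{eq:G0}
\end{equation}
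where $g^2=u_r^2/4C_q$ and $\kappa_0=Z_0v_r^2$. Near resonance, $G_0/C_q$ is the familiar $\kappa_0g^2/(\omega_r-\omega)^2$.

In Eq.~(\ref{eq:G}), the modes interfere because they radiate into the same line. Appendix~\ref{app:lines} extends our lower bounds to several lines and to the Hamiltonian of Ref.~\cite{Bakr}. It also shows that complete cancellation is impossible if every mode has its own bath with a nonzero damping rate.

\subsection{The coupling budget}

We compare all networks that share the readout term $C^r$ and the two capacitances $C^h_{11}(a)$ and $C^h_{22}(b)$, which we take to be positive. These data fix a budget $B$ and a loading factor $\Lambda$:
\begin{equation}
B^2=\frac{C^h_{11}(a)}{C^r_{11}(a)}\,\frac{C^h_{22}(b)}{C^r_{22}(b)},\quad
\Lambda=1+Z_0^2\,b\,C_{22}(b)^2 .
\label{eq:B}
\end{equation}
Since $C_{22}$ is positive and increasing below $r$, the denominator of Eq.~(\ref{eq:G}) lies between $1$ and $\Lambda$ throughout the band. For a small coupling port, $\Lambda$ is very close to one.

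Let $\rho(y)=\sqrt{(y-a)(y-b)}$. Then
\begin{equation}
C_{12}(x)=\frac{u_rv_r}{\rho(r)}\left[\frac{\rho(r)}{r-x}-\sum_l\mu_l\frac{\rho(y_l)}{y_l-x}\right],
\label{eq:C12}
\end{equation}
with $\mu_l=-u_lv_l\rho(r)/[u_rv_r\rho(y_l)]$. The direct capacitance is included as a term at $y=\infty$, where $\rho(y)/(y-x)=1$ and $\mu_\infty=-C_{12}^\infty\rho(r)/u_rv_r$. We call each term of the sum a path.

Applying the Cauchy--Schwarz inequality to the numbers $u_l/\sqrt{y_l-a}$ and $v_l/\sqrt{y_l-b}$, together with $(C^\infty_{12})^2\le C^\infty_{11}C^\infty_{22}$, gives
\begin{equation}
\|\mu\|\equiv\sum_l|\mu_l|\le B .
\label{eq:budget}
\end{equation}
This is the only constraint on the paths. Given finitely many $y_l\in[c,\infty]$ and weights that obey Eq.~(\ref{eq:budget}), choose
\begin{align}
u_l^2&=C^h_{11}(a)\,(y_l-a)\,|\mu_l|/B,\nonumber\\
v_l^2&=C^h_{22}(b)\,(y_l-b)\,|\mu_l|/B,
\label{eq:synth}
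\end{align}
with the sign of $u_lv_l$ set by $\mu_l$. For $y_l=\infty$, use the limit of the corresponding matrix in Eq.~(\ref{eq:foster}). Put any unused capacitance on the diagonal of $C^\infty$. The resulting network has the required weights and capacitances.

\section{Analysis of Purcell decay across a frequency band}
\label{sec:band}

\subsection{Harmonics of the emission amplitude}

Let $k^2=(b-a)/(c-a)$ and $k'^2=1-k^2$, and let $K$ and $K'$ be the corresponding complete elliptic integrals. We label the band and the higher modes by angles $\theta,\phi\in[0,\pi]$, using Jacobi functions of modulus $k$:
\begin{align}
x&=a+(b-a)\cd^2(K\theta/\pi),\nonumber\\
y&=a+(c-a)\dc^2(K\phi/\pi).
\label{eq:coords}
\end{align}
Thus $\theta=0$ is the upper band edge, $\phi=0$ is the cutoff, and $\phi=\pi$ is the direct capacitance. The readout mode sits at the imaginary angle $\phi=i\tau$, where
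\begin{equation}
\tau=\frac{\pi}{2K}\int_r^c\frac{\sqrt{c-a}\;dy}{\sqrt{(y-a)(y-b)(c-y)}} .
\label{eq:tau}
\end{equation}
The same integral taken from $b$ to $c$ gives $\beta=\pi K'/K$, so $0<\tau<\beta$.

Appendix~\ref{app:harmonics} shows that
\begin{equation}
\frac{2K}{\pi}\sqrt{\frac{c-x}{c-a}}\;\frac{\rho(y)}{y-x}
=\sum_{n\in\mathbb Z}\frac{\cos n\theta\,\cos n\phi}{\cosh n\beta},
\label{eq:kernel}
\end{equation}
both for $y\in[c,\infty]$ and for $y=r$. Inserting this into Eq.~(\ref{eq:C12}), we obtain
\begin{equation}
Z_0\omega^2C_{12}^2=\mathcal C\,\frac{x}{c-x}\,A(\theta)^2,
\label{eq:GA}
\end{equation}
where $\mathcal C$ does not depend on the higher modes, $A(\theta)=\sum_{n\in\mathbb Z}A_ne^{in\theta}$, and
\begin{equation}
A_n=\frac{\cosh n\tau-m_n}{\cosh n\beta},\quad m_n=\sum_l\mu_l\cos n\phi_l .
\label{eq:An}
\end{equation}
The budget implies $|m_n|\le B$. Every network therefore obeys
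\begin{equation}
|A_n|\ge d_n(B)\equiv\frac{(\cosh n\tau-B)_+}{\cosh n\beta}
\label{eq:dn}
\end{equation}
for all $n$, where $(z)_+=\max(z,0)$.

\subsection{Optimal mean decay rate}

One circuit comes close to equality in Eq.~(\ref{eq:dn}) for all $n$. For $B=\cosh N\tau$ with $N\ge1$, it has $N+1$ paths,
\begin{equation}
\phi_j=\frac{\pi j}{N},\quad
\mu_j=\frac{(-1)^j\epsilon_j\,\sinh N\tau\,\sinh\tau}{N(\cosh\tau-\cos\phi_j)},
\label{eq:design}
\end{equation}
for $j=0,\dots,N$. Here $\epsilon_0=\epsilon_N=\tfrac12$ and $\epsilon_j=1$ otherwise. For $B\le1$, we use a single path of weight $B$ at the cutoff. For $\cosh(N-1)\tau<B<\cosh N\tau$, we interpolate linearly between the two neighboring designs, which takes at most $2N$ paths. Appendix~\ref{app:design} proves that in every case $\|\mu\|\le B$ and
\begin{equation}
d_n(B)\le A_n\le(1+e^{-\tau})\,d_n(B)\quad\text{for all }n .
\label{eq:termwise}
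\end{equation}

We define the band average $\langle\cdot\rangle$ with the weight
\begin{equation}
p(\omega)\propto\frac1\omega\sqrt{\frac{\Omega^2-\omega^2}{(\omega^2-\omega_a^2)(\omega_b^2-\omega^2)}},
\label{eq:weight}
\end{equation}
which reduces to the Chebyshev weight for a narrow band. Because $p\,d\omega\propto(c-x)\,d\theta/x$, Eq.~(\ref{eq:GA}) and Parseval's identity make $\langle Z_0\omega^2C_{12}^2\rangle$ proportional to $\sum_nA_n^2$. Setting $\mu=0$ gives $\langle G_0\rangle$.

Equations~(\ref{eq:dn}) and (\ref{eq:termwise}) now yield our main result. \emph{For all $\omega_a<\omega_b<\omega_r<\Omega$ and all $B$, the best mean rate over all networks satisfies}
\begin{equation}
\boxed{\;\frac{F(B)}{\Lambda}\le\inf\frac{\langle G\rangle}{\langle G_0\rangle}\le(1+e^{-\tau})^2F(B),\;}
\label{eq:main}
\end{equation}
\emph{where}
\begin{equation}
F(B)=\frac{\sum_{n\in\mathbb Z}d_n(B)^2}{\sum_{n\in\mathbb Z}d_n(0)^2}.
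\end{equation}
The lower bound holds for any number of modes. The upper bound is met by the explicit circuit above, whose number of modes grows only as $\ln B$. The factor $(1+e^{-\tau})^2$ is always below $4$, and it tends to $1$ as the cutoff moves away from the readout mode.

\subsection{Worst-case rate and scaling with the budget}

The same circuit is near-optimal for the largest rate in the band, a criterion that involves no choice of weight. Define
\begin{equation}
F_\infty(B)=\left[\frac{\sum_{n\in\mathbb Z} d_n(B)}{\sum_{n\in\mathbb Z} d_n(0)}\right]^2,\quad
w=\frac{a(c-b)}{b(c-a)} .
\end{equation}
Appendix~\ref{app:worst} proves that
\begin{equation}
\frac{4w}{27\Lambda}F_\infty(B)\le\inf\frac{\max G}{\max G_0}\le(1+e^{-\tau})^2F_\infty(B).
\label{eq:worst}
\end{equation}
It also shows that, for $B\ge1$,
\begin{equation}
F(B)\asymp F_\infty(B)\asymp B^{-2\gamma},\quad\gamma=\frac{\beta}{\tau}-1 .
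\label{eq:power}
\end{equation}
Here $\asymp$ denotes equality up to positive factors that depend only on the four frequencies. At fixed $\Lambda$, no arrangement of higher modes improves on this exponent.

\subsection{Exact condition for prescribed notches}

For transmission zeros the problem has an exact solution. Consider $n\ge2$ squared frequencies $a=z_1\le\dots\le z_n=b$, so that the budget is evaluated at the outermost notches. Repeated values denote zeros of higher order, and $a=b$ is allowed here. Put
\begin{equation}
\lambda_j=2\artanh\sqrt{\frac{c-r}{c-z_j}} .
\end{equation}
\emph{A network whose emission amplitude vanishes at $z_1,\dots,z_n$ exists if and only if}
\begin{equation}
B\ge\cosh\Big(\frac{\lambda_1+\lambda_n}{2}+\sum_{j=2}^{n-1}\lambda_j\Big).
\label{eq:notch}
\end{equation}
At equality, the path frequencies and their total weights are unique. There are $n$ of them: a mode at the cutoff, $n-2$ modes above it, and a direct capacitance. Appendix~\ref{app:notch} gives the proof and the construction. For a single notch, with $a=b=z_1$, Eq.~(\ref{eq:C12}) requires $\sum_l\mu_l=1$, so the condition is $B\ge1$.

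These conditions hold to all orders in the inter-mode couplings and for any $\Lambda$. They replace the first-order, single-frequency condition of Ref.~\cite{Bakr}.

\section{Purcell decay under practical constraints}
\label{sec:constraints}

\subsection{Coupling errors}

A large budget buys suppression through cancellations among large terms, which fabrication errors spoil. Suppose that the coupling of each path to the qubit has an unknown relative error of at most $\delta\le1$. Then $\mu_l\to(1+\varepsilon_l)\mu_l$ with $|\varepsilon_l|\le\delta$, while $C_{22}$ is unchanged. For $B\ge1$, define
\begin{equation}
\Phi=\min_{1\le B'\le B}\left[F(B')+\frac{\delta^2B'^2}{\sum_n d_n(0)^2}\right].
\label{eq:Phi}
\end{equation}
Appendix~\ref{app:errors} shows that the best mean rate that can be guaranteed obeys
\begin{equation}
\frac{\Phi}{(1+\delta^2)\Lambda}\le\inf\,\sup_{\varepsilon}\frac{\langle G\rangle}{\langle G_0\rangle}\le(1+e^{-\tau}+\sigma)^2\,\Phi,
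\label{eq:robust}
\end{equation}
where $\sigma^2=\sum_{n\ne0}\cosh^{-2}n\beta$. By Eq.~(\ref{eq:power}), the two terms in Eq.~(\ref{eq:Phi}) balance at $B'\asymp\delta^{-\tau/\beta}$. Once the budget exceeds $\delta^{-\tau/\beta}$,
\begin{equation}
\Phi\asymp\delta^{\,2(1-\tau/\beta)} .
\label{eq:deltalaw}
\end{equation}
Beyond this point, more modes or stronger couplings can improve the guarantee only by a bounded factor.

\subsection{Fixed readout linewidth}

One might try to increase $B$ or $\Lambda$ by enlarging the port capacitance, but this shunts the line and slows the readout. Let $s=Z_0\omega_rC^h_{22}(r)$ and define
\begin{equation}
\kappa=\frac{\kappa_0}{1+s^2},\quad
\eta=\frac{\kappa\sqrt{1+s^2}\;\omega_b}{r-b}.
\end{equation}
To lowest order in $\kappa_0$, $\kappa$ is the loaded linewidth, and the line moves the complex readout frequency by a distance $\kappa\sqrt{1+s^2}/2$. Thus $\eta\ll1$ when this shift is small compared with $\omega_r-\omega_b$.

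We have $C^h_{22}(b)\le s/Z_0\omega_r$ and $C^r_{22}(b)=\kappa(1+s^2)/[Z_0(r-b)]$. Using also $s/(1+s^2)\le\frac12$ and $C^h_{11}(a)\le C_q$, we find
\begin{equation}
B^2\le B_{\max}^2\equiv\frac{(r-a)(r-b)}{8g^2\omega_r\kappa}.
\end{equation}
Moreover, $Z_0\omega_bC_{22}(b)\le s+\eta\sqrt{1+s^2}$, so $\Lambda\le(1+s^2)(1+\eta)^2$. Since $F$ is decreasing, Eqs.~(\ref{eq:G0}) and (\ref{eq:main}) give
\begin{equation}
\langle\Gamma\rangle\ge\frac{F(B_{\max})}{(1+\eta)^2}\left\langle\frac{4\kappa g^2\omega^2}{(\omega_r^2-\omega^2)^2}\right\rangle .
\label{eq:ceiling}
\end{equation}
Apart from $\eta$, this limit involves only $g$, $\kappa$ and the four frequencies.

\section{Application to a transmon with a spiral readout resonator}
\label{sec:example}

Reference~\cite{Bakr} quotes a spiral resonator with $\omega_r/2\pi=9.1$~GHz and a next mode at $21.9$~GHz. We take that mode as the cutoff and choose the band $4.5$--$5.5$~GHz. The numbers below are evaluations of our formulas; no simulation or measurement is involved.

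These frequencies give $\beta=6.589$ and $\tau=3.388$. Hence $(1+e^{-\tau})^2=1.07$, and the optimal rate falls as $B^{-1.89}$. Table~\ref{tab:example} lists the first three designs.

\begin{table}
\caption{Designs for the band $4.5$--$5.5$~GHz with $\omega_r/2\pi=9.1$~GHz and $\Omega/2\pi=21.9$~GHz. The symbol $\infty$ denotes a direct capacitance. The mean and worst-case rates of each design, relative to the single-mode values, are at most $1.07F$ and $1.07F_\infty$.}
\label{tab:example}
\begin{tabular}{llcc}
\toprule
$B$ & Paths [GHz] & $F$ & $F_\infty$\\
\midrule
$1$ & $21.9$ & $2.9\times10^{-3}$ & $5.4\times10^{-3}$\\
$14.8$ & $21.9,\ \infty$ & $5.1\times10^{-6}$ & $9.5\times10^{-6}$\\
$438$ & $21.9,\ 30.6,\ \infty$ & $8.5\times10^{-9}$ & $1.6\times10^{-8}$\\
\bottomrule
\end{tabular}
\end{table}

The second design has weights $(1\pm\cosh\tau)/2$, that is, $7.91$ and $-6.91$, and a mean rate of at most $5.5\times10^{-6}$ times the single-mode value. We compare it with an arbitrary single path, such as a bypass capacitor~\cite{Bronn}. For one path of any weight $\mu$, Eq.~(\ref{eq:An}) gives
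\begin{align}
\sum_nA_n^2&\ge(1-\mu)^2+\frac{2(\cosh\tau-|\mu|)_+^2}{\cosh^2\beta}\nonumber\\
&\ge\frac{2(\cosh\tau-1)^2}{\cosh^2\beta+2}.
\end{align}
The relative mean rate is then at least $2.88\times10^{-3}/\Lambda$. For $\Lambda\simeq1$, the two-path design is better by a factor of more than $500$.

The capacitance required is modest. Take $g/2\pi=150$~MHz, $\kappa_0/2\pi=7$~MHz, a $50$-ohm line, and $C^h_{22}(b)=10$~fF. Then $\Lambda=1.0003$ and $B\approx128\sqrt{C^h_{11}(a)/C_q}$, so the two-path design needs $1.3\%$ of the qubit capacitance. At this linewidth, $B_{\max}\approx535$ and $F(B_{\max})\approx8\times10^{-9}$. The three-path design therefore gives essentially the largest suppression that Eq.~(\ref{eq:ceiling}) allows.

Precision is the harder requirement. The exponent in Eq.~(\ref{eq:deltalaw}) is $0.97$. With $B\ge15$ and $\delta=10^{-2}$, $10^{-3}$ and $10^{-4}$, we find $\Phi=2.9\times10^{-3}$, $2.1\times10^{-4}$ and $7.3\times10^{-6}$. With 1\% errors, no multi-mode design can guarantee appreciably more than a single path does.

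\section{Discussion}
\label{sec:discussion}

The protection available from intrinsic high-frequency modes is governed by the budget $B$ and by two numbers, $\tau$ and $\beta$, that depend only on frequencies. Equation~(\ref{eq:main}) turns these into a limit and a matching circuit, and Eq.~(\ref{eq:notch}) decides exactly which sets of notches are possible. An engineer can read $B$ from the admittance matrix of a layout and so learn how much could be gained by rearranging its modes. The example suggests that the large gains require trimming the couplings after fabrication.

The results have limits. We bracket the optimal rates and do not give them exactly, and the bracket for the worst case is wider than that for the mean. The designs are circuits, and finding a pad geometry that realizes the weights of Eq.~(\ref{eq:design}) is a separate task. The theory is linear, so it does not describe drive-induced transitions or nonradiative loss. Filters that add resonances below the cutoff, or a dc path at the line, lie outside the class that we bound.

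\appendix

\section{Several lines and the coupled-mode Hamiltonian}
\label{app:lines}

With several lines of impedance $Z_0$, $C_{12}$ becomes a vector $\mathbf t$ and $C_{22}$ a positive semidefinite matrix. Eliminating the lines gives
\begin{equation}
G=Z_0\omega^2\,\mathbf t^{T}\big(1+Z_0^2\omega^2C_{22}^2\big)^{-1}\mathbf t .
\end{equation}
Let $\mathbf n$ be the unit vector along the readout coupling $\mathbf v_r$. Then $G\ge Z_0\omega^2(\mathbf n\cdot\mathbf t)^2/\Lambda$, with $\Lambda=1+Z_0^2b\|C_{22}(b)\|^2$. The projection $\mathbf n\cdot\mathbf t$ has the form of Eq.~(\ref{eq:C12}) with $v_l=\mathbf n\cdot\mathbf v_l$. The lower bounds in Eqs.~(\ref{eq:main}) and (\ref{eq:worst}) therefore hold, with $B$ computed from the projected couplings.

In the rotating-wave model of Ref.~\cite{Bakr}, a Hermitian matrix $M$ contains the mode frequencies and the couplings $J_{ij}$, and a vector $\mathbf g$ couples the qubit to the modes. Let a matrix $L$ couple the modes to the baths, and put $R=(\omega-M+iL^\dagger L/2)^{-1}$. Since $i(R-R^\dagger)=R^\dagger L^\dagger LR$, the golden-rule rate to all orders in $J_{ij}$ is
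\begin{equation}
\Gamma=-2\,\mathrm{Im}\,\mathbf g^\dagger R\mathbf g=|LR\mathbf g|^2 .
\label{eq:rwa}
\end{equation}
Reference~\cite{Bakr} takes $L=\mathrm{diag}(\sqrt{\kappa_i})$. If all $\kappa_i>0$, then $LR$ is invertible and $\Gamma>0$ for any $\mathbf g\ne0$. Deep minima can still occur, but the exact zeros of the first-order formula come from its truncation.

Now put $\mathbf t=L(\omega-M)^{-1}\mathbf g$ and $X=L(\omega-M)^{-1}L^\dagger$. Then $LR\mathbf g=(1+iX/2)^{-1}\mathbf t$, so $\Gamma=\mathbf t^\dagger(1+X^2/4)^{-1}\mathbf t$. Expanding $\mathbf t$ in eigenvectors of $M$ and projecting as above gives Eq.~(\ref{eq:C12}), with frequencies in place of squared frequencies and complex $\mu_l$. Equation~(\ref{eq:dn}) uses only $|m_n|\le B$. The lower bound in Eq.~(\ref{eq:main}) thus holds in this model as well, with the weight $(\Omega-\omega)\,d\theta$ and $\Lambda=1+\max\|X\|^2/4$.

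\section{Derivation of the harmonic expansion}
\label{app:harmonics}

We use two standard identities~\cite{DLMF}. The addition theorem gives
\begin{equation}
\frac{\dn(\xi+\zeta)+\dn(\xi-\zeta)}{2}=\frac{\dn\xi\,\dn\zeta}{1-k^2\sn^2\xi\,\sn^2\zeta},
\label{eq:add}
\end{equation}
and for $|\mathrm{Im}\,z|<K'$,
\begin{equation}
\dn z=\frac{\pi}{2K}\sum_{n\in\mathbb Z}\frac{e^{in\pi z/K}}{\cosh n\beta}.
\label{eq:fourier}
\end{equation}
Set $\xi=K(1-\theta/\pi)$ and $\zeta=K(1-\phi/\pi)$. Since $\sn(K-z)=\cd z$, Eq.~(\ref{eq:coords}) reads $x-a=(c-a)k^2\sn^2\xi$ and $y-a=(c-a)/\sn^2\zeta$. It follows that
\begin{gather}
\sqrt{\frac{c-x}{c-a}}=\dn\xi,\quad \rho(y)=(c-a)\frac{\dn\zeta}{\sn^2\zeta},\nonumber\\
y-x=(c-a)\frac{1-k^2\sn^2\xi\,\sn^2\zeta}{\sn^2\zeta}.
\end{gather}
The left side of Eq.~(\ref{eq:kernel}) is therefore $2K/\pi$ times the right side of Eq.~(\ref{eq:add}). Inserting Eq.~(\ref{eq:fourier}) gives Eq.~(\ref{eq:kernel}).

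For $\phi=i\tau$, Jacobi's imaginary transformation gives $y=a+(c-a)\dn^2(K\tau/\pi,k')$. This decreases from $c$ to $b$ as $\tau$ runs from $0$ to $\beta$, and inverting it at $y=r$ gives Eq.~(\ref{eq:tau}). On this range, $\dn\zeta=k'\cd(K\tau/\pi,k')$ is positive, so $\rho(r)$ has the correct sign. Also $|\mathrm{Im}(\xi\pm\zeta)|=K\tau/\pi<K'$, so Eq.~(\ref{eq:fourier}) applies.

Finally, differentiating $x(\xi)$ gives $|d\theta|\propto dx/\sqrt{(x-a)(b-x)(c-x)}$. This is the relation used below Eq.~(\ref{eq:weight}).

\section{Detailed analysis of the near-optimal circuit}
\label{app:design}

For $B\le1$, a weight $B$ at $\phi=0$ gives $m_n=B$, so $A_n=d_n(B)$ exactly. At $B=1$, this is design $N=0$.

For $N\ge1$, let $\bar n$ be the distance from $n$ to the nearest multiple of $2N$. The sequence $\cosh\bar n\tau$ is even and has period $2N$. Its discrete Fourier coefficients follow from the geometric sum
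\begin{align}
\sum_{n=-N+1}^{N}\!\!\cosh n\tau\,\cos n\phi_j
&=\mathrm{Re}\Big[\sinh Nz\,\coth\frac z2\Big]_{z=\tau+i\phi_j}\nonumber\\
&=\frac{(-1)^j\sinh N\tau\,\sinh\tau}{\cosh\tau-\cos\phi_j}.
\end{align}
Fourier inversion, with the nodes $\pm\phi_j$ combined, shows that the weights in Eq.~(\ref{eq:design}) have $m_n=\cosh\bar n\tau$. Because their signs alternate,
\begin{equation}
\|\mu\|=\sum_j(-1)^j\mu_j=m_N=\cosh N\tau=B .
\end{equation}

For $|n|\le N$, we have $A_n=0=d_n(B)$. For $n>N$, the inequality $m_n\le B$ gives $A_n\ge d_n(B)$. Put $h=\min(n-N,N)\ge1$, so that $\bar n\ge N-h$ and $n\ge N+h$. Then
\begin{align}
\frac{A_n}{d_n(B)}-1&=\frac{\cosh N\tau-\cosh\bar n\tau}{\cosh n\tau-\cosh N\tau}\nonumber\\
&\le\frac{\cosh N\tau-\cosh(N-h)\tau}{\cosh(N+h)\tau-\cosh N\tau}\nonumber\\
&=\frac{\sinh(N-h/2)\tau}{\sinh(N+h/2)\tau}\le e^{-h\tau}.
\end{align}
Both sequences are even in $n$, so Eq.~(\ref{eq:termwise}) holds at $B=\cosh N\tau$.

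On the interval $\cosh(N-1)\tau\le B\le\cosh N\tau$, every $d_n(B)$ is an affine function of $B$. Each $A_n$ is affine in $\mu$, and $\|\mu\|$ is convex. The linear interpolation of designs $N-1$ and $N$ therefore satisfies both Eq.~(\ref{eq:budget}) and Eq.~(\ref{eq:termwise}). The two designs share the node $\phi=0$, so their union has at most $2N$ paths.

\section{Derivation of the worst-case bound and the power law}
\label{app:worst}

For our circuit, and for $\mu=0$, all $A_n$ are nonnegative. Both factors on the right of Eq.~(\ref{eq:GA}) then peak at $\theta=0$, and Eq.~(\ref{eq:termwise}) gives the upper bound in Eq.~(\ref{eq:worst}). The factor $x/(c-x)$ is at least $w$ times its maximum. For the lower bound, it remains to show that every network has
\begin{equation}
\max_\theta|A|\ge\frac{2}{3\sqrt3}\sum_{n\in\mathbb Z}d_n(B).
\label{eq:sup}
\end{equation}
If $B<1$, then $A_n\ge d_n$ for all $n$, and it suffices to evaluate $A(0)$.

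For $B\ge1$, let $N\ge1$ be the first index with $\cosh N\tau>B$. Then $A_n\ge d_n>0$ for $|n|\ge N$, and $d_n=0$ otherwise. The sequence $d_n$ is log-concave for $n\ge N$, because $1/\cosh n\beta$ is log-concave and
\begin{equation}
\frac{d^2}{dn^2}\ln(\cosh n\tau-B)=\frac{\tau^2(1-B\cosh n\tau)}{(\cosh n\tau-B)^2}\le0 .
\end{equation}
Define $p_j=d_{N-1+j}/\sum_{n\ge N}d_n$ for $j\ge1$, and $S(j)=\sum_{i>j}p_i$. Log-concavity makes $S(j-1)/p_j$ nonincreasing, and hence also $S(j)/S(j-1)$. Since $S(0)=1$, this implies $S(i+j)\le S(i)S(j)$.

Let $W$ be the smallest integer with $S(W)\le1/3$, and set $n_0=N-1+W$. Let $\mathcal K(\theta)=\sum_{|n|<W}(1-|n|/W)e^{in\theta}$ be the Fej\'er kernel. It is nonnegative, and its mean over the $2n_0$ points $\theta_l=\pi l/n_0$ is one. Consequently,
\begin{align}
\max|A|&\ge\frac1{2n_0}\sum_{l=0}^{2n_0-1}(-1)^l\mathcal K(\theta_l)A(\theta_l)\nonumber\\
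&=\sum_{m\ \mathrm{odd}}\sum_n\Big(1-\frac{|n-mn_0|}{W}\Big)_{\!+}A_n .
\end{align}
Only indices with $|n|\ge N$ occur, so all terms are nonnegative. Keeping $m=\pm1$ gives
\begin{align}
\frac{\max|A|}{\sum_{n\in\mathbb Z}d_n}&\ge\sum_{j\ge1}p_j\Big(1-\frac{|j-W|}{W}\Big)_{\!+}\nonumber\\
&=\frac1W\sum_{j=0}^{W-1}\big[S(j)-S(j+W)\big]\nonumber\\
&\ge\frac{2}{3W}\sum_{j=0}^{W-1}S(j).
\end{align}
Finally, $S(j)S(W-1-j)\ge S(W-1)>1/3$, so $S(j)+S(W-1-j)\ge2/\sqrt3$. This proves Eq.~(\ref{eq:sup}).

For the power law, take $B\ge1$. We have $d_n\le2e^{-|n|\tau\gamma}$, and $d_n=0$ unless $e^{|n|\tau}>B$. On the other hand, the first $n$ with $e^{n\tau}\ge4B$ has $d_n\ge e^{-n\tau\gamma}/4$ and $e^{n\tau}<4e^\tau B$. Hence
\begin{equation}
\frac{(4e^\tau B)^{-\gamma}}{4}\le\Big(\sum_nd_n^2\Big)^{1/2}\le\sum_nd_n\le\frac{4B^{-\gamma}}{1-e^{\tau-\beta}},
\end{equation}
which gives Eq.~(\ref{eq:power}).

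\section{Derivation of the notch threshold}
\label{app:notch}

The argument follows the Chebyshev-system method of Refs.~\cite{HL,KW}. Let $\Pi(y)=\prod_{j=1}^n(y-z_j)$. By partial fractions, Eq.~(\ref{eq:C12}) has the prescribed zeros if and only if
\begin{equation}
f(r)=\sum_l\mu_lf(y_l)
\label{eq:interp}
\end{equation}
for every $f=\rho P/\Pi$ with $P$ a polynomial of degree at most $n-1$. Values at $y=\infty$ are understood as limits.

Put $q=\sqrt{c-y}$, $q_j=\sqrt{c-z_j}$, and
\begin{equation}
Q(q)=(q_1+q)(q_n+q)\prod_{j=2}^{n-1}(q_j+q)^2 .
\end{equation}
The even part of $Q$ is a polynomial of degree $n-1$ in $y$, and $Q(q)Q(-q)=\Pi^2/\rho^2$. The function
\begin{equation}
H(y)=\frac{Q(q)+Q(-q)}{2\sqrt{Q(q)Q(-q)}}
\end{equation}
is therefore an admissible $f$. At $y=r$, it equals $\cosh\{\frac12\ln[Q(q)/Q(-q)]\}$, which is the right side of Eq.~(\ref{eq:notch}). For $y\ge c$, it equals $\cos\psi$, where $\psi=\arg Q(i\sqrt{y-c})$ increases from $0$ at the cutoff to $(n-1)\pi$ at infinity. Equation~(\ref{eq:interp}) then gives $H(r)\le\|\mu\|\le B$, which proves necessity.

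For sufficiency, place paths at the points $y_j$ where $\psi=j\pi$, for $j=0,\dots,n-1$. Define
\begin{equation}
f_j(y)\propto\frac{\rho(y)}{\Pi(y)}\prod_{\substack{0\le i\le n-2\\ i\ne j}}(y-y_i),\quad f_j(y_j)=1 .
\end{equation}
These admissible functions satisfy $f_j(y_i)=\delta_{ij}$, including at $y_{n-1}=\infty$, so they form a basis. The unique solution of Eq.~(\ref{eq:interp}) on these nodes is $\mu_j=f_j(r)$. Since $r$ lies below all the nodes, $\mu_j$ has sign $(-1)^j=H(y_j)$. Hence $\|\mu\|=\sum_j\mu_jH(y_j)=H(r)$, and Eq.~(\ref{eq:synth}) gives the network.

If $B=H(r)$, every path of nonzero weight must lie where $|H|=1$, that is, on these nodes. This proves uniqueness.

\section{Notes on coupling errors}
\label{app:errors}

Write $\|A\|_2^2=\sum_nA_n^2$. Take any network and put $B'=\|\mu\|\le B$. The errors $\varepsilon_l=\pm\delta\sgn\mu_l$ change $A$ to $A\mp\delta E$, where $E_n=\sum_l|\mu_l|\cos n\phi_l/\cosh n\beta$. In particular, $E_0=B'$. By the parallelogram identity, one of the two signs gives a squared norm of at least
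\begin{equation}
\|A\|_2^2+\delta^2\|E\|_2^2\ge\|d(B')\|_2^2+\delta^2B'^2 .
\end{equation}
If $B'<1$, we use $\|d(B')\|_2^2\ge(1-B')^2+\|d(1)\|_2^2$ and $(1-B')^2+\delta^2B'^2\ge\delta^2/(1+\delta^2)$. The right side is then at least $1/(1+\delta^2)$ times its value at $B'=1$. This proves the lower bound in Eq.~(\ref{eq:robust}).

For the upper bound, use the circuit of Appendix~\ref{app:design} at the budget $B'\ge1$ that minimizes Eq.~(\ref{eq:Phi}). It has $A_0=0$, and any allowed errors change $A_n$ by at most $\delta B'/\cosh n\beta$. By Eq.~(\ref{eq:termwise}) and the triangle inequality, the perturbed norm is at most
\begin{multline}
\sqrt{\delta^2B'^2+(1+e^{-\tau})^2\|d(B')\|_2^2}+\sigma\delta B'\\
\le(1+e^{-\tau}+\sigma)\sqrt{\delta^2B'^2+\|d(B')\|_2^2}.
\end{multline}
Squaring and dividing by $\|d(0)\|_2^2$ completes the proof.

\end{document}
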